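# Uniform Substitution for Differential Game Logic Is Complete without Expressiveness

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper removes the expressiveness hypothesis from the relative completeness theorem of differential game logic (dGL). Earlier theorems consult an oracle logic that can define the winning regions of the games under consideration. The oracle here is the first-order fragment of dGL, real arithmetic with uninterpreted symbols, which cannot even define the winning region of a counting loop. Given an axiom for differential equations, the uniform substitution calculus derives every valid formula without game symbols from one valid first-order formula that is computed from it. One further rule extends this to game symbols, and some such addition is proved necessary. The oracle needs only one unary predicate symbol, or alternatively only the quantifier prefix $\exists^*\forall$. It cannot do without predicate symbols, and the prefix $\forall^*\exists^*$ is insufficient.

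## 1 Introduction

Church's uniform substitution rule US [5] concludes an instance $\sigma\phi$ from a formula $\phi$. It is normally used to instantiate axioms, but it applies equally to validities supplied by an oracle. Over the reals, for example, the sentence

$$\mathit{Ind}\;\equiv\;\forall n\,\big((N(n)\leftrightarrow n=0\lor N(n-1))\land(N(n)\to n\ge0)\big)$$

forces the predicate symbol $N$ to denote $\mathbb N$. So the first-order formula $\mathit{Ind}\land N(x)\land N(y)\to N(x\cdot y)$ is valid. Substituting the loop formula $\langle(n:=n-1)^*\rangle\,n=0$ for $N$ makes $\mathit{Ind}$ provable and yields a theorem about that loop, although no first-order formula is equivalent to it. This paper shows that all hybrid games can be handled in this way.

Platzer's completeness theorem for the uniform substitution calculus of dGL [13, Thm. 13] is relative to a *differentially expressive* logic $L$. This is a logic closed under first-order connectives such that

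- **(E1)** each dGL formula is equivalent to a formula of $L$, and
- **(E2)** these equivalences are provable for the formulas $\langle x'=\theta\rangle G$ with $G$ in $L$.

The same hypothesis appears in the original axiomatization [11] and in later developments [4, 14]. Condition (E1) leaves the transfinite, nested fixpoints of hybrid games inside the oracle. Oracles less expressive than dGL have been known to suffice only for restricted games [2, 11].

Let FOL be the modality-free fragment of dGL, and FOD the fragment whose only games are differential equations. Both have the function and predicate symbols of dGL, and neither satisfies (E1). The results are as follows.

1. For formulas without game symbols, (E1) is unnecessary. The calculus is complete relative to FOD. With an explicit axiom D in the role of (E2), it is complete relative to FOL (Theorem 9 and Corollary 10).
2. Rule US is invertible for one generic substitution. With this inverse as a rule, the calculus is complete for all of dGL relative to FOL (Theorem 12). Without an addition, no oracle free of game symbols suffices (Proposition 13).
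3. The oracle can be reduced to one unary predicate symbol or to the prefix $\exists^*\forall$, and both reductions are sharp (Theorems 14 and 15).

Validity in FOL refers to all interpretations of the symbols over $\mathbb R$ and is highly undecidable. This cannot be avoided, because FOL is part of dGL and every $L$ with (E1) must already express it. The new point is that nothing more is needed.

The main difficulty is to force a predicate to be a *least* fixpoint by finitely many provable first-order conditions. The solution plays two copies of a game against each other. It adapts Moschovakis's stage comparison [9] and Sato's observation [15] that arbitrary fixpoints yield least ones where well-foundedness is first-order expressible.

## 2 Preliminaries: Differential Game Logic

### 2.1 Syntax

The set $\mathcal V$ consists of countably infinitely many variables $x$ and their differential variables $x',x'',\dots$. Terms, games and formulas are those of [13], with rational literals $r$, function symbols $f$, predicate symbols $p$ and game symbols $a$:

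$$\begin{aligned}
\theta,\eta&::=x\mid r\mid f(\bar\theta)\mid\theta+\eta\mid\theta\cdot\eta\mid(\theta)'\\
\alpha,\beta&::=a\mid x:=\theta\mid x'=\theta\,\&\,\chi\mid{?\chi}\mid\alpha\cup\beta\mid\alpha;\beta\mid\alpha^*\mid\alpha^d\\
\phi,\psi,\chi&::=\theta\ge\eta\mid p(\bar\theta)\mid\neg\phi\mid\phi\land\psi\mid\exists x\,\phi\mid\langle\alpha\rangle\phi
\end{aligned}$$

An expression is *plain* if it has no game symbols, and *symbol-free* if it has no function or predicate symbols either. The finite set $\operatorname{var}(e)$ contains the variables occurring in $e$, where a differential $(\theta)'$ also contributes $x'$ for each $x\in\operatorname{var}(\theta)$.

### 2.2 Semantics

The set of states is $\mathcal S=\mathbb R^{\mathcal V}$. An interpretation $I$ assigns smooth functions to function symbols and arbitrary relations to predicate symbols. It assigns monotone maps $\wp(\mathcal S)\to\wp(\mathcal S)$ to game symbols, as made explicit in [14]. The value $I\omega[\![\theta]\!]$ of a term is the usual one, with $(\theta)'$ denoting $\sum_x x'\,\partial\theta/\partial x$. The set $I[\![\phi]\!]$ of states satisfying $\phi$ is defined as in first-order logic, with $I[\![\langle\alpha\rangle\phi]\!]=I[\![\alpha]\!](I[\![\phi]\!])$. A formula is *valid* if $I[\![\phi]\!]=\mathcal S$ for all $I$.

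A monotone set operator $G$ has increasing *stages* $G^\kappa=G(G^{<\kappa})$, where $G^{<\kappa}=\bigcup_{\lambda<\kappa}G^\lambda$. Their union is the least fixpoint $\mu G$, which is contained in every $Z$ with $G(Z)\subseteq Z$.

A *solution* of $x'=\theta$ from $\omega$ of duration $r\ge0$ is a pair $g,h:[0,r]\to\mathbb R$ such that $g(0)=\omega(x)$, $h$ is the derivative of $g$ if $r>0$, and every state $\omega_t=\omega[x\mapsto g(t),x'\mapsto h(t)]$ satisfies $x'=\theta$. Winning regions are given by

$$\begin{aligned}
I[\![a]\!](X)&=I(a)(X)\\
I[\![x:=\theta]\!](X)&=\{\omega:\omega[x\mapsto I\omega[\![\theta]\!]]\in X\}\\
I[\![x'=\theta\,\&\,\chi]\!](X)&=\{\omega:\text{some solution from }\omega\text{ has all }\omega_t\in I[\![\chi]\!]\text{ and }\omega_r\in X\}\\
I[\![?\chi]\!](X)&=I[\![\chi]\!]\cap X\\
I[\![\alpha\cup\beta]\!](X)&=I[\![\alpha]\!](X)\cup I[\![\beta]\!](X)\\
I[\![\alpha;\beta]\!](X)&=I[\![\alpha]\!](I[\![\beta]\!](X))\\
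I[\![\alpha^*]\!](X)&=\mu\big(Z\mapsto X\cup I[\![\alpha]\!](Z)\big)\\
I[\![\alpha^d]\!](X)&=\big(I[\![\alpha]\!](X^\complement)\big)^\complement
\end{aligned}$$

### 2.3 Static Semantics and Uniform Substitution

For a list $\bar x$ of $m$ distinct variables, the *slice* of $X\subseteq\mathcal S$ at $\omega$ is $X_\omega=\{d\in\mathbb R^m:\omega[\bar x\mapsto d]\in X\}$. Thus $\omega\in X$ iff $\omega(\bar x)\in X_\omega$.

**Lemma 1 (Slices).** *Fix $I$, and let $\phi,\alpha$ be plain with all their variables in $\bar x$. The truth of $\phi$ in $\omega$ depends only on $\omega(\bar x)$. There is a monotone operator $F_\alpha$ on $\wp(\mathbb R^m)$ with $(I[\![\alpha]\!](X))_\omega=F_\alpha(X_\omega)$ for all $X,\omega$. Moreover, $F_{\alpha^*}(Y)=\mu(Z\mapsto Y\cup F_\alpha(Z))$.*

*Proof.* Use simultaneous induction. Atoms, first-order connectives, assignments, differential equations and tests are immediate from the semantics. Composition composes the operators. Slicing commutes with unions and complements, which settles choices and duals. It also gives, by induction on $\kappa$, that the slice of stage $\kappa$ of $Z\mapsto X\cup I[\![\alpha]\!](Z)$ is stage $\kappa$ of $Z\mapsto X_\omega\cup F_\alpha(Z)$. This settles repetition. Finally, $\langle\alpha\rangle\phi$ holds in $\omega$ iff $\omega(\bar x)\in F_\alpha((I[\![\phi]\!])_\omega)$, and this slice is independent of $\omega$. ∎

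A uniform substitution $\sigma$ replaces $f(\bar\cdot)$ by terms, $p(\bar\cdot)$ by formulas and $a$ by games, where dots mark argument positions. It is *admissible* if no free variable of the replacement of a function or predicate symbol, or of an argument inserted for a dot, lands in a context that binds it [13, Fig. 1]. Admissible substitutions preserve validity [13, Thm. 10].

Free and bound variables are computed *syntactically* [12, 13] throughout, so admissibility is decidable. This matters, because the semantic sets of [13] would themselves act as an oracle. For valid $\chi$, they permit substituting $\chi\lor x\ge0$ and $\chi\lor x<0$ for $p$ in $\exists x\,p\to\forall x\,p$, and $\chi$ follows.

## 3 Axioms

Besides US, modus ponens and $\forall$-generalization, the calculus of [13] has the following axioms and rules. Greek letters indicate that all instances are available, as shown in [13, Sect. 5].

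$$\begin{array}{llll}
\langle:=\rangle&\langle x:=f\rangle p(x)\leftrightarrow p(f)&\langle?\rangle&\langle?\chi\rangle\psi\leftrightarrow\chi\land\psi\\
\langle\cup\rangle&\langle\alpha\cup\beta\rangle\psi\leftrightarrow\langle\alpha\rangle\psi\lor\langle\beta\rangle\psi&\langle;\rangle&\langle\alpha;\beta\rangle\psi\leftrightarrow\langle\alpha\rangle\langle\beta\rangle\psi\\
\langle{}^*\rangle&\langle\alpha^*\rangle\psi\leftrightarrow\psi\lor\langle\alpha\rangle\langle\alpha^*\rangle\psi&\langle{}^d\rangle&\langle\alpha^d\rangle\psi\leftrightarrow\neg\langle\alpha\rangle\neg\psi\\[1ex]
\mathrm M&\dfrac{\phi\to\psi}{\langle\alpha\rangle\phi\to\langle\alpha\rangle\psi}&\mathrm{FP}&\dfrac{\psi\lor\langle\alpha\rangle\chi\to\chi}{\langle\alpha^*\rangle\psi\to\chi}
\end{array}$$

Its axioms for the box modality and for constant differential equations will not be needed. The calculus presupposes a first-order basis, which is made precise here as follows.

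- **Arithmetic** proves the valid symbol-free, differential-free FOL formulas.
- **FO** proves every result of replacing atoms $P(\bar v)$ by dGL formulas $\psi_P$ in a theorem $\xi$ of first-order logic with equality. A replaced $P$ must always occur with the same list $\bar v$ of distinct variables, which must contain all free variables of $\psi_P$ that are quantified in $\xi$. This is the convention for $p(\bar x)$ in [13]. It treats modal formulas and atoms with differentials as opaque.
- **CE** replaces a subformula by a provably equivalent one, as in [12] and [13, Sect. 5].

A derivation *from* a set of formulas uses them as additional axioms, so US applies to them. Completeness *relative to* $L$ means that all valid formulas are derivable from valid $L$ formulas.

Terms cannot be substituted for variables that a game binds. For plain $\phi$, Tarski's device is used instead:

$$\phi[\bar\theta/\bar x]\;\equiv\;\exists\bar y\,\big(\bar y=\bar\theta\land\exists\bar x\,(\bar x=\bar y\land\phi)\big).$$

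Here and below, auxiliary bound variables such as $\bar y$ are fresh for all expressions involved. FO proves $\phi[\bar x/\bar x]\leftrightarrow\phi$. In the replacement $\phi[\bar\cdot/\bar x]$, no variable of $\bar x$ is free, and only $\bar y$ is bound around the dots.

**Lemma 2 (Assignments).** *For plain $\phi$, the formula $\langle x:=\theta\rangle\phi\leftrightarrow\phi[\theta/x]$ is derivable.*

*Proof.* The substitution $f\mapsto\theta$, $p(\cdot)\mapsto\phi[\cdot/x]$ is admissible for $\langle:=\rangle$. It gives the claim with postcondition $\phi[x/x]$, which FO and M replace by $\phi$. ∎

Let $\mathit{nat}\equiv\langle(n:=n-1)^*\rangle\,n=0$. Write $\rho^{\mathit{nat}}$ for the result of applying $N(\cdot)\mapsto\mathit{nat}[\cdot/n]$ to $\rho$.

**Lemma 3 (Natural numbers).** *$\mathit{Ind}$ holds in $I$ iff $I(N)=\mathbb N$. The formula $\mathit{Ind}^{\mathit{nat}}$ is derivable.*

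*Proof.* The set $\mathbb N$ satisfies $\mathit{Ind}$, and every set satisfying it contains $\mathbb N$. A further element $r$ would put all $r-k$ with $k\in\mathbb N$ into the set, contradicting nonnegativity. The first conjunct of $\mathit{Ind}^{\mathit{nat}}$ follows from $\langle{}^*\rangle$ and Lemma 2. The second follows by FP from $n=0\lor\langle n:=n-1\rangle n\ge0\to n\ge0$. ∎

**Lemma 4 (Codes).** *There is an FOL formula $\mathit{At}(c,s,v)$, whose only symbol is $N$, such that if $I(N)=\mathbb N$, every closed $C\subseteq\mathbb R^2$ equals $\{(s,v):\mathit{At}(c,s,v)\}$ for some $c\ge0$.*

*Proof.* Enumerate the open rectangles with rational corners computably as $B_0,B_1,\dots$. Computable relations on $\mathbb N$ are definable from $N,+,\cdot$. So $\mathit{At}$ can say that $(s,v)\notin B_k$ for all $k,j\in\mathbb N$ with $3j+1\le3^{k+1}c<3j+2$. Given $C$, let $K=\{k:B_k\cap C=\emptyset\}$ and $c=\sum_{k\in K}3^{-k-1}$. Such a $j$ exists exactly for $k\in K$, and $C$ is the complement of $\bigcup_{k\in K}B_k$. ∎

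In particular, graphs of finite or infinite real sequences have codes, as do graphs of continuous functions on $[0,r]$. The axiom taking the place of (E2) is

$$\mathrm D\qquad\mathit{Ind}\to\big(\langle x'=\theta\,\&\,q(x,x')\rangle p(x,x')\leftrightarrow\mathit{Sol}\big),$$

where

$$\begin{aligned}
\mathit{Sol}\equiv{}&\exists c\,\exists r{\ge}0\,\Big(\mathit{At}(c,0,x)\land\forall t{\in}[0,r]\,\exists x\,\exists x'\,\big(\mathit{Der}\land x'=\theta\land q(x,x')\land(t=r\to p(x,x'))\big)\Big),\\
\mathit{Der}\equiv{}&\mathit{At}(c,t,x)\land\forall\varepsilon{>}0\,\exists\delta{>}0\,\forall s{\in}[0,r]\,\forall v\,\big(|s-t|<\delta\land\mathit{At}(c,s,v)\to|v-x-x'(s-t)|\le\varepsilon|s-t|\big).
\end{aligned}$$

For differential-free $\theta$, rule US obtains D from the single formula with $\theta\equiv f(x,x')$. Systems of differential equations are treated in the same way with one code per coordinate.

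**Lemma 5 (Differential equations).** *If $I(N)=\mathbb N$, then $\mathit{Sol}$ holds in $\omega$ iff $x'=\theta$ has a solution $(g,h)$ from $\omega$ that stays in $I(q)$ and ends in $I(p)$. Hence D is a valid FOD formula.*

*Proof.* Given a solution, let $c$ code the graph of $g$, and take $g(t),h(t)$ as witnesses for $x,x'$. Conversely, let $g(t),h(t)$ be witnesses for $x,x'$ at each $t\in[0,r]$. Taking $s=t$ in $\mathit{Der}$ shows that $g(t)$ is the only $v$ with $\mathit{At}(c,t,v)$. Thus $g(0)=\omega(x)$, and for $r>0$ the formula $\mathit{Der}$ says that $g$ has derivative $h(t)$ at $t$. The remaining conjuncts are the remaining requirements. Validity of D follows by Lemma 3. ∎

## 4 Completeness without Expressiveness

In this section, a *theorem* is a plain formula derivable from D and valid FOL formulas. The proof replaces modal formulas by predicate symbols and shows that finitely many theorems determine what these symbols denote.

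### 4.1 First-Order Abstraction

Reserve infinitely many predicate symbols of each arity, none of which occurs in the formula to be proved. For each plain formula $\zeta\equiv\langle\alpha\rangle\psi$ without reserved symbols, fix a separate reserved symbol $P_\zeta$ and a list $\bar v_\zeta$ of $\operatorname{var}(\zeta)$.

**Definition 1 (Abstraction).** For plain $\phi$ without reserved symbols, the FOL formula $\phi^\flat$ is obtained by replacing every outermost modal subformula $\zeta$ by $P_\zeta(\bar v_\zeta)$. The *abstract value* of $\phi$ in $I$ is $\|\phi\|=I[\![\phi^\flat]\!]$.

Abstract values respect the first-order connectives, and membership in $\|\phi\|$ depends only on $\operatorname{var}(\phi)$. Consequently,

$$\omega\in\|\phi[\bar\theta/\bar x]\|\quad\text{iff}\quad\omega[\bar x\mapsto I\omega[\![\bar\theta]\!]]\in\|\phi\|.\tag{1}$$

They need not respect modalities, because $I(P_\zeta)$ is arbitrary.

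**Definition 2 (Enforceability).** A property of interpretations is *enforceable* if there is a finite set $\Gamma$ of theorems without reserved symbols such that the property holds in every $I$ with $\|\rho\|=\mathcal S$ for all $\rho\in\Gamma$.

Finite conjunctions and consequences of enforceable properties are enforceable. A theorem $\phi\leftrightarrow\psi$ enforces $\|\phi\|=\|\psi\|$. By Lemma 3 and (1), the theorem $\mathit{Ind}^{\mathit{nat}}$ enforces

$$\|\mathit{nat}\|=\{\omega:\omega(n)\in\mathbb N\}.\tag{2}$$

**Lemma 6 (Transfer).** *If $\|\chi\|=\mathcal S$ is enforceable, then $\chi$ is a theorem.*

*Proof.* Let $\Gamma$ enforce it, and let $\rho$ be the conjunction of the members of $\Gamma$, each universally quantified over all its variables. Then $\rho$ is a theorem, and the FOL formula $\rho^\flat\to\chi^\flat$ is valid by Definition 2. Apply US to it with $P_\zeta(\bar\cdot)\mapsto\zeta[\bar\cdot/\bar v_\zeta]$. These replacements have no free variables, so the substitution is admissible. The result is $\rho\to\chi$ with $\zeta[\bar v_\zeta/\bar v_\zeta]$ in place of each outermost modal subformula $\zeta$. FO yields $\rho\to\chi$, and hence $\chi$. ∎

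### 4.2 Stage Comparison

Equation (3) below is the stage comparison recursion [9]. Following the idea of [15], the lemma applies to *every* solution of it, not only the least.

**Lemma 7 (Stage comparison).** *Let $G$ be monotone on $\wp(A)$. Let $\prec$ be a relation on $A$, write ${\downarrow}e=\{d:d\prec e\}$, and assume that for all $d,e$,*

$$d\prec e\quad\text{iff}\quad e\notin G\big(\{b:d\notin G({\downarrow}b)\}\big).\tag{3}$$

*Then $d\notin\mu G$ iff there is an infinite sequence $d=d_0,d_1,\dots$ such that for all $i$,*

$$d_i\in G({\downarrow}d_i)\quad\text{implies}\quad d_{i+1}\prec d_i.\tag{4}$$

*Proof.* Put $B_d=\{b:d\notin G({\downarrow}b)\}$. Two claims are proved by induction on $\kappa$.

*If $d\in G^\kappa$ and $e\notin G^\kappa$, then $d\prec e$.* For $b\notin G^{<\kappa}$, the induction hypothesis gives $G^{<\kappa}\subseteq{\downarrow}b$, so $d\in G^\kappa\subseteq G({\downarrow}b)$. Thus $B_d\subseteq G^{<\kappa}$, and $G(B_d)\subseteq G^\kappa$ does not contain $e$. Now apply (3).

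*If $e\in G^\kappa$, then ${\downarrow}e\subseteq G^{<\kappa}$.* Let $d\notin G^{<\kappa}$. For $b\in G^\lambda$ with $\lambda<\kappa$, the induction hypothesis gives $G({\downarrow}b)\subseteq G^\lambda$, so $b\in B_d$. Thus $G^{<\kappa}\subseteq B_d$ and $e\in G(B_d)$. By (3), $d\not\prec e$.

Hence, if $\kappa$ is least with $e\in G^\kappa$, then ${\downarrow}e=G^{<\kappa}$ and $e\in G({\downarrow}e)$. A sequence satisfying (4) that starts in $\mu G$ would therefore stay in $\mu G$ with strictly decreasing least stages, which is impossible.

Conversely, let $d_i\notin\mu G$. If $d_i\notin G({\downarrow}d_i)$, put $d_{i+1}=d_i$. Otherwise ${\downarrow}d_i\not\subseteq\mu G$, since $G(\mu G)=\mu G$, so choose $d_{i+1}\prec d_i$ outside $\mu G$. This constructs the required sequence. ∎

### 4.3 Enforcing the Semantics

**Lemma 8 (Enforcement).** *For all plain $\phi,\alpha,\psi$ without reserved symbols, these properties are enforceable:*

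$$\text{(a)}\quad\|\phi\|=I[\![\phi]\!],\qquad\qquad\text{(b)}\quad\|\langle\alpha\rangle\psi\|=I[\![\alpha]\!](\|\psi\|).$$

*Proof.* Use simultaneous structural induction on $\phi$ and $\alpha$. Claim (b) is proved for all $\psi$ at once, so its induction hypothesis applies to postconditions of any size.

In (a), atoms and first-order connectives are immediate. The case $\langle\alpha\rangle\psi$ combines (b) for $\alpha$ with (a) for $\psi$. For (b), distinguish the following cases.

**1. Assignment.** Use Lemma 2 and (1).

**2. Test.** Use axiom $\langle?\rangle$ and (a) for the test formula.

**3. Choice, composition and dual.** Use the respective axiom and (b) for the modalities on its right-hand side. For example, one enforces

$$\|\langle\alpha;\beta\rangle\psi\|=\|\langle\alpha\rangle\langle\beta\rangle\psi\|=I[\![\alpha]\!](\|\langle\beta\rangle\psi\|)=I[\![\alpha]\!](I[\![\beta]\!](\|\psi\|)).$$

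**4. Differential equation $x'=\theta\,\&\,\chi$.** Apply to D the substitution $\sigma$ given by

$$N(\cdot)\mapsto\mathit{nat}[\cdot/n],\qquad q(\bar\cdot)\mapsto\chi[\bar\cdot/x,x'],\qquad p(\bar\cdot)\mapsto\psi[\bar\cdot/x,x'].$$

It is admissible, because $x,x'$ are not free in the replacements and the other bound variables of D are chosen fresh. By Lemma 3 and CE, $\langle x'=\theta\,\&\,\chi\rangle\psi\leftrightarrow\sigma\mathit{Sol}$ is a theorem. Enforce it together with (2) and with (a) for $\chi$. By (1), $\omega\in\|\sigma\mathit{Sol}\|$ iff $\mathit{Sol}$ holds in $\omega$ when $N$ is read as $\mathbb N$, and $q,p$ as the $(x,x')$-slices at $\omega$ of $I[\![\chi]\!]$ and $\|\psi\|$. By Lemma 5, this means $\omega\in I[\![x'=\theta\,\&\,\chi]\!](\|\psi\|)$.

**5. Repetition $\alpha^*$.** Let $W=I[\![\alpha^*]\!](\|\psi\|)$. Axiom $\langle{}^*\rangle$ and the induction hypothesis enforce

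$$\|\langle\alpha^*\rangle\psi\|=\|\psi\|\cup I[\![\alpha]\!](\|\langle\alpha^*\rangle\psi\|),$$

and thus $W\subseteq\|\langle\alpha^*\rangle\psi\|$. For the converse inclusion, a formula with abstract value $W$ is constructed and used in FP.

Let $\bar x$ be a list of $m\ge1$ distinct variables containing $\operatorname{var}(\alpha)\cup\operatorname{var}(\psi)$, and take slices along $\bar x$. The slice $Y=\|\psi\|_\omega$ is independent of $\omega$. Put $G(Z)=Y\cup F_\alpha(Z)$. By Lemma 1, $W=\{\omega:\omega(\bar x)\in\mu G\}$.

*The operator as a game.* Let $\gamma\equiv\alpha\cup(?\psi;(?\bot)^d)$. The axioms prove $\langle\gamma\rangle\chi\leftrightarrow\psi\lor\langle\alpha\rangle\chi$. By the induction hypothesis for $\alpha$ and Lemma 1, it is enforceable for each $\chi$ that

$$\omega\in\|\langle\gamma\rangle\chi\|\quad\text{iff}\quad\omega(\bar x)\in G(\|\chi\|_\omega)\qquad\text{for all }\omega.\tag{5}$$

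*The comparison game.* Let $\bar y$ be $m$ fresh variables. Let $\mathit{sw}$ exchange $\bar x$ and $\bar y$ by running $x_j:=x_j+y_j;\ y_j:=x_j-y_j;\ x_j:=x_j-y_j$ for each $j$. Claim (b) holds for $\mathit{sw}$ by cases 1 and 3 alone. Define

$$R\equiv\langle(\mathit{sw};\gamma^d;\mathit{sw};\gamma)^*\rangle\bot,\qquad E\equiv\langle\gamma\rangle R.$$

Axioms $\langle{}^*\rangle,\langle;\rangle,\langle{}^d\rangle$ and rule M prove

$$R\leftrightarrow\langle\mathit{sw}\rangle\neg\langle\gamma\rangle\neg\langle\mathit{sw}\rangle E.\tag{6}$$

Enforce (6), claim (b) for its two displayed $\mathit{sw}$ modalities, and (5) for $\chi\equiv R$ and $\chi\equiv\neg\langle\mathit{sw}\rangle E$. All these formulas have their variables in $\bar x,\bar y$, so represent states by the pair of values of $\bar x$ and $\bar y$. Define $d\prec e$ iff $(d,e)\in\|R\|$. Then, successively,

$$\begin{aligned}
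(d,b)\in\|E\|&\quad\text{iff}\quad d\in G({\downarrow}b),\\
(b,d)\in\|\neg\langle\mathit{sw}\rangle E\|&\quad\text{iff}\quad d\notin G({\downarrow}b),\\
(e,d)\in\|\langle\gamma\rangle\neg\langle\mathit{sw}\rangle E\|&\quad\text{iff}\quad e\in G(\{b:d\notin G({\downarrow}b)\}).
\end{aligned}$$

After one more negation and exchange, (6) says that $\prec$ satisfies (3).

*The least fixpoint.* Write $A(\bar c,i,\bar u)$ for $\bigwedge_{j=1}^m\mathit{At}^{\mathit{nat}}(c_j,i,u_j)$, and let

$$\mathit{Esc}\equiv\exists\bar c\,\Big(A(\bar c,0,\bar x)\land\forall i\,\forall\bar u\,\big(A(\bar c,i,\bar u)\to\exists\bar w\,\big(A(\bar c,i+1,\bar w)\land(E[\bar u,\bar u/\bar x,\bar y]\to R[\bar w,\bar u/\bar x,\bar y])\big)\big)\Big).$$

Enforce (2) as well. Then $\omega\in\|\mathit{Esc}\|$ iff some sequence satisfying (4) starts at $\omega(\bar x)$. Indeed, Lemma 4 provides codes $\bar c$ for the coordinates of such a sequence. Conversely, any witness $\bar c$ yields such a sequence by repeatedly choosing $\bar w$. Lemma 7 therefore gives $\|\neg\mathit{Esc}\|=W$.

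*Fixpoint induction.* By the induction hypothesis for $\alpha$, also enforce $\|\langle\alpha\rangle\neg\mathit{Esc}\|=I[\![\alpha]\!](W)$. Since $\|\psi\|\cup I[\![\alpha]\!](W)=W$, it is now enforced that

$$\psi\lor\langle\alpha\rangle\neg\mathit{Esc}\to\neg\mathit{Esc}$$

has abstract value $\mathcal S$. By Lemma 6, this formula is a theorem. By FP, so is $\langle\alpha^*\rangle\psi\to\neg\mathit{Esc}$. Adding the latter to the finitely many theorems used so far enforces $\|\langle\alpha^*\rangle\psi\|\subseteq W$. ∎

### 4.4 Relative Completeness

**Theorem 9 (Completeness for plain formulas).** *From each plain formula $\phi$, one can compute an FOL formula $O(\phi)$ and a derivation of $\phi$ from $O(\phi)$ and axiom D for the differential equations of $\phi$. The formula $O(\phi)$ is valid iff $\phi$ is valid.*

*Proof.* The proof of Lemma 8 constructs, by recursion on syntax, a set $\Gamma$ enforcing $\|\phi\|=I[\![\phi]\!]$, together with derivations of its members. These use D only for the differential equations of $\phi$. They also use finitely many FOL formulas from Lemma 6, which are valid whether or not $\phi$ is.

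Let $O(\phi)$ be the conjunction of those formulas with $\rho^\flat\to\phi^\flat$, where $\rho$ is formed from $\Gamma$ as in Lemma 6. The steps in the proof of that lemma derive $\phi$. If $\phi$ is valid, then $\Gamma$ enforces $\|\phi\|=\mathcal S$, so $O(\phi)$ is valid. The converse follows from soundness of the calculus and Lemma 5. ∎

**Corollary 10 (Expressiveness is unnecessary).** *Let $L\supseteq\mathrm{FOL}$ be closed under first-order connectives, and let each $\langle x'=\theta\,\&\,q(x,x')\rangle p(x,x')$ be provably equivalent to a formula of $L$. Then the calculus without D is complete for plain formulas relative to $L$. This holds in particular for $L=\mathrm{FOD}$.*

*Proof.* Replacing the modal formula in D by its equivalent gives a valid $L$ formula, from which D follows. Apply Theorem 9. ∎

If evolution domains are regarded as abbreviations, as in [11], then $q$ can be omitted, and the assumed equivalences are special cases of (E2).

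## 5 Game Symbols

The comparison game stores a second state in fresh variables. A game symbol may read and overwrite every variable, so it first has to be replaced by a plain game that is equally general.

Given $\phi$, let $\bar y$ list $\operatorname{var}(\phi)$. Choose distinct variables $z,u,w,w'$ outside $\bar y$, and put $\bar x=(\bar y,z)$. Abbreviate $w'=1;\,w'=-1;\,v:=w$ by $v:=*$. On winning conditions independent of $w,w'$, this game acts as $\exists v$. With new predicate symbols $p_a$ and $q$, the *generic substitution* $\sigma_\phi$ replaces each game symbol $a$ of $\phi$ by

$$u:=*;\ ?p_a(u,\bar x);\ \big(\bar x:=*;\ ?q(u,\bar x)\big)^d.$$

Angel names a set of states, and Demon picks one of its elements. As $\sigma_\phi$ replaces only game symbols, it is admissible. The formula $\sigma_\phi\phi$ is plain.

**Lemma 11 (Generic instances).** *A formula $\phi$ is valid iff $\sigma_\phi\phi$ is valid.*

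*Proof.* One direction is soundness of US. For the other, let $\omega\notin I[\![\phi]\!]$. Note that $\mathcal S$ has the cardinality $\mathfrak c$ of the continuum.

A family $\mathcal X\subseteq\wp(\mathcal S)$ *supports* a formula $\psi$ if $I'[\![\psi]\!]=I[\![\psi]\!]$ for every interpretation $I'$ that differs from $I$ only in values $I'(a)(Y)$ with $Y\notin\mathcal X$. It supports a pair $(\alpha,X)$ if $I'[\![\alpha]\!](X)=I[\![\alpha]\!](X)$ for all such $I'$. Supports of size at most $\mathfrak c$ exist, by simultaneous induction:

- For $(a,X)$, take $\{X\}$. Atoms and assignments have empty support.
- Connectives, quantifiers, tests, differential equations and choices use the supports of their parts.
- For $\langle\alpha\rangle\psi$, unite supports of $\psi$ and $(\alpha,I[\![\psi]\!])$.
- For $(\alpha;\beta,X)$, unite supports of $(\beta,X)$ and $(\alpha,I[\![\beta]\!](X))$. For $(\alpha^d,X)$, use a support of $(\alpha,X^\complement)$.
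- For $(\alpha^*,X)$, let $G(Z)=X\cup I[\![\alpha]\!](Z)$. The sets $G^{<\kappa}$ form a well-ordered increasing chain in $\wp(\mathcal S)$, so at most $\mathfrak c$ of them are distinct. Unite one support for each distinct pair $(\alpha,G^{<\kappa})$. By induction on $\kappa$, the stages under $I'$ equal those under $I$.

Enumerate a nonempty support of $\phi$ as $(X_r)_{r\in\mathbb R}$, allowing repetitions. Change $I$ to $I'$ by

$$I'(a)(Y)=\bigcup\{I(a)(X_r):X_r\subseteq Y\}.$$

This map is monotone, and it agrees with $I(a)$ on each $X_r$ because $I(a)$ is monotone. Thus $\omega\notin I'[\![\phi]\!]$.

Fix a bijection $\iota:\mathbb R\to\mathbb R^{\mathcal V\setminus\bar y}$. Let $\pi(\nu)$ be the state that equals $\nu$ on $\bar y$ and $\iota(\nu(z))$ elsewhere. The map $\pi:\mathcal S\to\mathcal S$ is onto and depends only on $\nu(\bar x)$. Let $J$ agree with $I$, except that

$$(r,\nu(\bar x))\in J(p_a)\ \text{ iff }\ \pi(\nu)\in I(a)(X_r),\qquad(r,\nu(\bar x))\in J(q)\ \text{ iff }\ \pi(\nu)\in X_r.$$

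For all subformulas $\psi$ and subgames $\alpha$ of $\phi$, and all $Y\subseteq\mathcal S$,

$$J[\![\sigma_\phi\psi]\!]=\pi^{-1}(I'[\![\psi]\!]),\qquad J[\![\sigma_\phi\alpha]\!](\pi^{-1}Y)=\pi^{-1}(I'[\![\alpha]\!](Y)).$$

This is again proved by induction. For a game symbol, $\nu$ belongs to the left side iff some $r$ has $\pi(\nu)\in I(a)(X_r)$ and $X_r\subseteq Y$, which is the definition of $I'$. For atoms, quantifiers, assignments and differential equations, use that $\pi$ preserves the values of $\bar y$ and commutes with updates of $\bar y$. The other cases hold because $\pi^{-1}$ commutes with complements and arbitrary unions, with an induction on stages for repetition.

Any $\nu$ with $\pi(\nu)=\omega$ therefore falsifies $\sigma_\phi\phi$ in $J$. ∎

Lemma 11 justifies the *generic instance rule*

$$\mathrm{GI}\quad\frac{\sigma_\phi\phi}{\phi}.$$

**Theorem 12 (Completeness relative to first-order logic).** *The calculus with D and GI is sound and complete for all of dGL relative to FOL. Every valid formula is derivable from a single valid FOL formula computed from it. Validity in dGL and validity in FOL are many-one equivalent.*

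*Proof.* Soundness follows from [13] and Lemmas 5 and 11. Theorem 9 derives $\sigma_\phi\phi$ from $O(\sigma_\phi\phi)$, and one use of GI gives $\phi$. If one of these three formulas is valid, then all are. Conversely, FOL is a fragment of dGL. ∎

Some addition to the calculus is needed for game symbols.

**Proposition 13 (Necessity of an extension).** *Without GI, the valid formula $p\land\langle a\rangle\top\to\langle a\rangle p$ is not derivable from valid plain formulas.*

*Proof.* The formula is valid because the nullary symbol $p$ has the same truth value in all states. Suppose it has a derivation, and let the variable $z$ occur nowhere in that derivation. Let $e^z$ result from an expression $e$ by giving every predicate symbol the additional argument $z$. By induction, $\psi^z$ is valid for every line $\psi$.

If $\psi$ is valid and plain, then $\psi^z$ is an admissible substitution instance of it, since $\psi$ does not bind $z$. Instances of the remaining axioms, of FO, and of the rules other than US are mapped to instances of the same kind.

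For a US step from $\psi$ to $\sigma\psi$, let $\tau$ act like $\sigma$ on function symbols. On the game and predicate symbols replaced by $\sigma$, let

$$\tau a=(\sigma a)^z,\qquad\tau p(\bar\cdot,\circ)=\langle z:=\circ\rangle(\sigma p(\bar\cdot))^z,$$

where $\circ$ marks the new argument. Compared with $\sigma$, the predicate replacements have no additional free variables and the games bind no additional variables. The original arguments do not contain $z$. So $\tau$ is admissible for $\psi^z$, and $\tau(\psi^z)$ is valid. It differs from $(\sigma\psi)^z$ only by modalities $\langle z:=z\rangle$, which have no effect.

Thus $p(z)\land\langle a\rangle\top\to\langle a\rangle p(z)$ is valid. But it fails at $z=0$ when $p$ denotes $\{0\}$ and $a$ acts as $z:=1$. ∎

## 6 Sharpness of the Oracle

The oracle can be restricted further in either of two ways. The second is Skolem's normal form [16], whose new predicate symbols US eliminates again.

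**Theorem 14 (Small oracles).** *Theorems 9 and 12 remain true if the oracle formula is required to*

1. *have only one predicate symbol, which is unary, or alternatively*
2. *be a prenex sentence with prefix $\exists^*\forall$.*

*Proof.* Given $\chi$ in FOL, it suffices to compute a formula of the required kind that derives $\chi$ and is valid whenever $\chi$ is.

**1.** Let $P_1,\dots,P_l$ be the predicate symbols of $\chi$, and let $N,U$ be new unary ones. For $P_i$ of arity $k$, put

$$C_i(c,\bar v)\equiv c\ge0\land\forall s\,\forall w\,\Big(\mathit{At}(c,s,w)\leftrightarrow(s=0\land w=i)\lor\bigvee_{j=1}^k(s=j\land w=v_j)\Big).$$

Let the sentence $K$ say that each pair $(i,\bar v)$ has some $c$ with $C_i(c,\bar v)$, and that no $c$ serves two different pairs. By Lemmas 3 and 4, $\mathit{Ind}\to K$ is valid. Let $\chi^\circ$ result from $\chi$ by $P_i(\bar\cdot)\mapsto\exists c\,(C_i(c,\bar\cdot)\land U(-1-c))$. The oracle formula is $\mathit{Ind}\to K\land\chi^\circ$ with $N(\cdot)$ replaced by $\cdot\ge0\land U(\cdot)$. Its only predicate symbol is $U$, and it is valid if $\chi$ is.

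To derive $\chi$, substitute for $U(\cdot)$ the formula

$$H(\cdot)\equiv\mathit{nat}[\cdot/n]\lor\bigvee_i\exists\bar v\,\big(C_i^{\mathit{nat}}(-1-\cdot,\bar v)\land P_i(\bar v)\big).$$

The first disjunct of $H(t)$ provably implies $t\ge0$, and the others imply $t\le-1$. Hence $t\ge0\land H(t)\leftrightarrow\mathit{nat}[t/n]$ is derivable. CE and Lemma 3 now give $K^{\mathit{nat}}$, as well as $\chi$ with each $P_i(\bar\theta)$ replaced by $\exists c\,(C_i^{\mathit{nat}}(c,\bar\theta)\land H(-1-c))$. By $K^{\mathit{nat}}$, this replacement is provably equivalent to $P_i(\bar\theta)$. So CE yields $\chi$.

**2.** By taking the universal closure, assume that $\chi$ is a sentence. Let $\bar v$ list its variables, and let $u,s,w$ be fresh. Write $\bar v_y^u$ for $\bar v$ with $u$ in place of $y$. Take a new predicate symbol $Q_\xi$ for each subformula $\xi$. Let $\Delta$ be the conjunction of

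- $Q_\xi(\bar v)\leftrightarrow\xi$ for atomic $\xi$,
- $Q_{\neg\psi}(\bar v)\leftrightarrow\neg Q_\psi(\bar v)$ and $Q_{\phi\land\psi}(\bar v)\leftrightarrow Q_\phi(\bar v)\land Q_\psi(\bar v)$ for subformulas of these shapes,
- $Q_\psi(\bar v_y^u)\to Q_\xi(\bar v)$ and $s=j\land Q_\xi(\bar v)\to Q_\psi(\bar v_y^w)$ for the $j$-th subformula of the shape $\xi\equiv\exists y\,\psi$.

Since each value of $s$ selects at most one $j$, the sentence $\Delta'\equiv\forall\bar v\,\forall u\,\forall s\,\exists w\,\Delta$ holds iff every $Q_\xi$ denotes the extension of $\xi$. The oracle formula is

$$\exists\bar v\,\exists u\,\exists s\,\forall w\,(\Delta\to Q_\chi(\bar v)).$$

It is logically equivalent to $\Delta'\to\exists\bar v\,Q_\chi(\bar v)$, so it is valid if $\chi$ is. After substituting $Q_\xi(\bar\cdot)\mapsto\xi[\bar\cdot/\bar v]$, FO proves the instance of $\Delta'$ from the distinctness of the numerals $j$. This leaves $\exists\bar v\,\chi$, and hence $\chi$. ∎

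Every quantifier prefix either has an $\exists$ before a $\forall$ or belongs to $\forall^*\exists^*$. The next theorem rules out the latter class, and also oracles without predicate symbols, however the calculus is extended.

**Theorem 15 (Lower bound).** *No sound calculus with recursively enumerable axioms and finitary rules derives all valid symbol-free dGL formulas from the valid FOD formulas without predicate symbols together with the valid $\forall^*\exists^*$ sentences of FOL.*

*Proof.* Let $T$ be the first-order theory of $\mathcal R=(\mathbb R,+,\cdot,\ge,\mathbb N)$. Both oracles reduce to $T$. A smooth function is coded by the sequence of values of all its partial derivatives at rational points. So quantification over smooth functions, and their values and differentials, are expressible in $\mathcal R$. With Lemma 5, this handles FOD without predicate symbols.

For $\forall\bar x\,\exists\bar y\,\psi$ with quantifier-free $\psi$, fix the functions and the values of $\bar x$. Each value of $\bar y$ turns $\psi$ into a propositional formula over atoms $P(\bar r)$ with real $\bar r$. By propositional compactness, every interpretation of the predicates satisfies one of these formulas iff a finite disjunction of them is a tautology. Finite lists of reals have codes, so this condition is expressible in $\mathcal R$.

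The derivable formulas are consequently recursively enumerable in $T$. It remains to show that the valid symbol-free formulas are not.

Every sentence over $\mathcal R$ can effectively be put into the form $\exists v_0\forall v_1\dots\exists v_{2k-2}\forall v_{2k-1}\,\psi_e$, where $k\ge1$ and $\psi_e$ is the $e$-th quantifier-free formula. A formula $\mathit{Sat}(e,c)$ over $\mathcal R$ says that $\psi_e$ holds of the finite sequence coded by $c$: it asserts a coded list of the values of all subterms and subformulas. The formula

$$\mathit{App}\equiv\forall s\,\forall y\,\big(\mathit{At}(d,s,y)\leftrightarrow(N(s)\land s<i\land\mathit{At}(c,s,y))\lor(s=i\land y=v)\big)$$

says that $d$ codes the first $i$ entries of $c$ followed by $v$. Put $\mathit{push}\equiv d:=*;\,?\mathit{App}^{\mathit{nat}};\,c:=d;\,i:=i+1$. In the symbol-free formula

$$\big\langle i:=0;\ (v:=*;\mathit{push};(v:=*)^d;\mathit{push})^*;\ ?i=2k\big\rangle\,\mathit{Sat}^{\mathit{nat}}(e,c),\tag{7}$$

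Angel must stop after exactly $k$ rounds, during which the players alternately choose $v_0,\dots,v_{2k-1}$. So (7) holds iff the sentence is true.

Thus $T$ is definable by a symbol-free dGL formula. So is every set arithmetical in $T$, including the complement of the Turing jump of $T$. Inserting numerals reduces that set to symbol-free validity, and it is not recursively enumerable in $T$. ∎

Formula (7) also confirms that FOD, and hence FOL, violates (E1), in line with the expressiveness gap of [11]. An equivalent FOD formula, with its symbols interpreted trivially, would define $T$ in $\mathcal R$, contrary to Tarski's undefinability theorem.

## 7 Related Work

Completeness relative to an expressive assertion language goes back to Cook [6] and Harel [7]. Bergstra and Tucker [3] observed that expressiveness is not always necessary for Hoare logic. For hybrid systems, Platzer proved completeness relative to the first-order logic of differential equations, which is expressive for them by a real-valued Gödel encoding [10]. Lemma 4 is a standard coding of the same kind.

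For hybrid games, the closest results are the completeness theorems of [11, 13, 14], and their recent extension to three players [4]. The oracles exhibited in [11] for unrestricted games are $\mu$-calculi. Differential dynamic logic is shown there to suffice for games without repetition and for games without duality. Abou El Wafa and Platzer [1, 2] align first-order game logic with the first-order $\mu$-calculus and axiomatize differential equations by fixpoints. They point out in [2] that Harel's reduction to equivalent assertions cannot work for dGL, and they obtain it for games restricted to rational choices. Theorems 9 and 12 leave the games unrestricted. They avoid that obstacle because $O(\phi)$ has the same validity status as $\phi$ without being equivalent to it.

Stage comparison is due to Moschovakis [9]. Sato [15] obtained least fixpoints from arbitrary fixpoints in class theory and higher-order arithmetic, and Lemma 7 is a form of that idea. The contribution here is to realize the comparison as a hybrid game and to turn it into derivations through US, for arbitrarily nested repetitions and duals. Unno et al. [17] reduce fixpoint validity to the *existence* of predicates satisfying constraints that include well-foundedness. Rule US instead needs a formula that holds for *all* predicates, together with definable instances. The generic substitution uses the familiar decomposition of a monotone modality into a diamond followed by a box [8], combined with a Löwenheim–Skolem style counting argument.

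## 8 Conclusion and Future Work

Completeness of dGL does not require an oracle that can express hybrid games. The fixpoint axiom and fixpoint induction determine every winning region of a plain game by finitely many first-order conditions, and uniform substitution applies first-order validities to these regions. One unary predicate symbol in the oracle is both sufficient and necessary.

Two questions remain. Proposition 13 shows that game symbols require an extension of the calculus, but not that it must be a rule, so finitely many axioms might replace GI. It is also left open whether the differential equation axioms of [12] derive D from valid FOL formulas.
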